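# Tight Round Bounds for Distributed Approximation of Minimum Degree Spanning Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *minimum degree spanning tree* (MDST) problem, a network with $n$ nodes and diameter $D$ must find a spanning tree whose maximum degree is close to the smallest possible value $d$. Dinitz, Halldórsson and Newport obtained degree $O(d+\log n)$ in $\tilde O(D+\sqrt n)$ rounds. We give a randomized CONGEST algorithm that obtains degree $(1+\varepsilon)d+2$ in
$$\tilde O\Big(D+\sqrt{n\cdot\min\{1,D/d\}}\Big)\cdot\mathrm{poly}(1/\varepsilon)$$
rounds. For fixed $\varepsilon$, we prove a matching lower bound for randomized algorithms, for all $d\ge3$ and all diameters from logarithmic upward. Thus $\sqrt n$ rounds are needed when $d\le D$, but the complexity falls polynomially as $d$ grows beyond $D$.

## 1 Introduction & Related Work

We determine, up to polylogarithmic factors, the number of rounds needed to approximate the MDST problem. The input is a connected graph $G=(V,E)$ with $n$ nodes and diameter $D$. We write $\Delta(F)$ for the maximum degree of an edge set $F$, and $d$ for the minimum of $\Delta(T)$ over all spanning trees $T$.

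**Model.** We use the CONGEST model. The graph $G$ is also the network, and in each synchronous round an $O(\log n)$-bit message may cross each edge in each direction. At the end, each node must know its incident tree edges. In *broadcast*-CONGEST, a node sends one message per round, which all of its neighbors receive. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors polylogarithmic in $n$. "W.h.p." means with probability $1-n^{-c}$ for any desired constant $c$.

**Background.** Computing $d$ is NP-hard, and Fürer and Raghavachari [12] achieve degree $d+1$ in polynomial time. For the version with edge costs, Goemans [15] obtained additive error two and Singh and Lau [21] additive error one. Recent sequential work has focused on running time [6, 10]. In particular, Bhattacharya, Farokhnejad, Saranurak and Wang [4] reach degree $\lceil(1+\varepsilon)d\rceil+1$ in near-linear time.

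The first efficient distributed algorithms are due to Dinitz, Halldórsson and Newport [8]. Their best guarantee is degree $O(d+\log n)$ in $O((D+\sqrt n)\log^4n)$ rounds of broadcast-CONGEST. They conjectured that about $D+\sqrt n$ rounds are necessary. A later version with Izumi [9] derandomized the algorithm in CONGEST. It also proved worst-case lower bounds for polylogarithmic approximation: $\tilde\Omega(\sqrt n)$ for deterministic algorithms and $\tilde\Omega(n^{1/3})$ for randomized ones. We know of no published improvement of these bounds.

**Result #1: Faster Approximation.** Define
$$R(k)=D+\sqrt{n\cdot\min\{1,D/k\}}.$$
We find a tree of degree at most $(1+\varepsilon)d+2$ in $\tilde O(R(d))\cdot\mathrm{poly}(1/\varepsilon)$ rounds (Theorem 1). For example, if $d=\sqrt n$ and $D$ is polylogarithmic, this is $\tilde O(n^{1/4})$ rounds for fixed $\varepsilon$.

The $\sqrt n$ term in earlier algorithms is the cost of communicating inside many long components at once. That cost cannot be avoided when the components are prescribed [7]. We instead change the components. If many of them compete for a low-degree region of a BFS tree, we add edges of that region to the solution and join the competitors. The remaining competition occurs at a few high-degree nodes, and these serve as shortcuts.

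**Result #2: Additive Approximation.** To handle small $d$, we find a tree of degree at most $d+2$ in $\tilde O(D+\sqrt n)\cdot\mathrm{poly}(d)$ rounds (Theorem 10). The method is a parallel form of iterative relaxation [21].

**Result #3: Matching Lower Bound.** Fix $\varepsilon>0$, and let $d\ge3$ and $D$ be at least a suitable constant times $\log n$. Theorems 1 and 11 show that for every target $k\ge(1+\varepsilon)d+2$, finding a spanning tree of degree at most $k$ has randomized complexity
$$\tilde\Theta(R(k)).$$
For $k\le D$, this proves the conjecture of [8] and raises the randomized bound of [9] from $n^{1/3}$ to $\sqrt n$. We also show that broadcast-CONGEST requires $\tilde\Omega(\sqrt n)$ rounds for all $k\le\sqrt n$. Our speedup therefore requires different messages on different edges.

**Limitations.** We do not reach the sequential guarantee $d+1$, because the counting argument of Section 3 has no slack at that value. Our algorithms are randomized, and we have not optimized the powers of $\log n$ and $1/\varepsilon$.

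## 2 Faster Approximation

This section proves our main theorem. For small degrees it relies on Section 3.

**Theorem 1.** *Given $\varepsilon\in(0,1]$ and an integer $b\ge d$, a spanning tree of degree at most $(1+\varepsilon)b+2$ can be computed w.h.p. in $\tilde O(R(b))\cdot\mathrm{poly}(1/\varepsilon)$ CONGEST rounds. The same bounds hold with $b=d$ when nothing is known about $d$.*

Section 2.1 specifies a subroutine, Connect. Section 2.2 analyzes the main algorithm, assuming that specification. Section 2.3 develops the communication primitives responsible for the speedup, and Section 2.4 builds Connect from them.

### 2.1 Preliminaries

We assume $b<n$ and $\varepsilon\ge1/n$, since smaller values of $\varepsilon$ give the same integer bound. Throughout, $c$ is a sufficiently large constant. The nodes first build a rooted BFS tree $T_0$. In the algorithms, $D$ denotes its depth, which is within a factor two of the diameter.

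We use random-delay scheduling [13, 17]. Suppose polynomially many distributed algorithms each take at most $L$ rounds, and together send at most $L'$ messages over any edge. Then all of them can be run in $\tilde O(D+L+L')$ rounds w.h.p.

Connect finds a light connected subgraph of moderate degree. It may use additional edges, called *ties*, whose weight is not counted but whose degree is small.

**Lemma 2.** *Let $1/\mathrm{poly}(n)\le\gamma<1$. Let $w$ be nonnegative edge weights with a known upper bound $w_{\max}>0$. Suppose $G$ has a spanning tree of degree at most $h$, and let $B$ be a lightest one. There is $q=O(\gamma^{-2}\log^2n)$ such that, for any parameter $a\ge2$, Connect$(h,\gamma,w)$ returns w.h.p. an edge set $A$, a set $C$ of ties, and a spanning tree contained in $A\cup C$, with*
$$w(A)\le(1+\gamma)w(B)+\gamma w_{\max},\qquad \Delta(A)\le2qh,\qquad \Delta(C)=O(qa\log n).$$
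*It takes $\mathrm{poly}(q)\cdot\tilde O(D+\sqrt{nD/a})$ rounds. A tie-free version, in which $C=\emptyset$ and $A$ is itself a spanning tree, takes $\mathrm{poly}(q)\cdot\tilde O(D+\sqrt n)$ rounds.*

Every weight that we use is a known function of a constant number of $O(\log n)$-bit counters. Nodes transmit the counters and compare weights locally.

### 2.2 The SampleMDST Algorithm

Let $b_0$ be a sufficiently large fixed power of $(\log n)/\varepsilon$. If $b<b_0$, Theorem 10 gives degree $b+2$ within the time allowed by Theorem 1. So assume $b\ge b_0$, and set
$$\gamma=\frac{\varepsilon}{10},\qquad \lambda=\frac{c\ln n}{\gamma b},\qquad \delta=\frac{\gamma}{6qb\lambda},\qquad K=\Big\lceil\frac{c\ln n}{\delta}\Big\rceil .$$
Then $\lambda\le\gamma$, and $K=\mathrm{poly}((\log n)/\varepsilon)$ does not depend on $b$.

Choose $a=b/\mathrm{poly}((\log n)/\varepsilon)\ge2$ so that the ties of $K+1$ calls to Connect add at most $\gamma b$ to any degree. If $b\le D$, use the tie-free version instead. In both cases the calls take $\tilde O(R(b))\cdot\mathrm{poly}(1/\varepsilon)$ rounds in total.

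> **SampleMDST$(b,\varepsilon)$**
>
> 1. Set $F:=\emptyset$, and $\mathrm{load}(v):=0$ for every node $v$.
> 2. Repeat $K$ times:
>    - Let $p_v:=(1+\lambda)^{\mathrm{load}(v)}$. Give edges of $F$ weight $0$, and every other edge $uv$ weight $p_u+p_v$.
>    - Compute $A$ and $C$ by Connect$(3b,\gamma,w)$, and add $C$ to $F$.
>    - Add each edge of $A\setminus F$ to $F$ independently with probability $\delta$. Each such addition increments the loads of its endpoints.
> 3. Give edges of $F$ weight $0$ and all others weight $1=w_{\max}$. Return the spanning tree found by Connect$(3b,\gamma,w)$.

Exponential prices are a standard way to balance loads [2, 20]. The main point of the analysis is that sampling from *any* connected subgraph reduces the need for every set of nodes at the same rate. Similar rank-decay arguments appear in matroid sampling [16].

Fix an optimal tree $T^*$, and let $F_t$ be $F$ after $t$ iterations. For $S\subseteq V$, consider the graph on $V$ formed by $F_t$ and the edges of $T^*$ with no endpoint in $S$. Let $\kappa_t(S)$ be its number of components minus one. Put
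$$\mu=\frac{2c\ln n}{\gamma},\qquad d_t=(1+\gamma)(1-\delta)^tb+\mu .$$

**Lemma 3.** *W.h.p. the following holds for as long as every call returns a connected spanning subgraph $A\cup C$: we have $\kappa_t(S)\le d_t|S|$ for all $t$ and $S$, and $(V,F_K)$ is connected.*

*Proof.* For the analysis, set all later values of $\kappa$ to zero if a call fails. Initially $\kappa_0(S)\le b|S|$.

Condition on everything before the sampling in iteration $t+1$. After the ties are added, the graph defining $\kappa_t(S)$ has $\kappa'+1$ components for some $\kappa'\le\kappa_t(S)$. The set $A\setminus F$ contains $\kappa'$ edges that form a tree on these components. Each of these edges that is sampled removes one component. By induction, $\kappa_t(S)$ is stochastically dominated by $\mathrm{Bin}(\kappa_0(S),(1-\delta)^t)$. Hence
$$\mathbb E\big[(1+\gamma)^{\kappa_t(S)}\big]\le\exp\big(\gamma(1-\delta)^tb|S|\big).$$
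Since $(1+\gamma)\ln(1+\gamma)\ge\gamma$, Markov's inequality gives
$$\Pr[\kappa_t(S)>d_t|S|]\le(1+\gamma)^{-\mu|S|}\le n^{-c|S|}.$$
Take a union bound over $t$ and nonempty $S$. Finally, $\mathbb E[\kappa_K(V)]\le ne^{-\delta K}\le n^{1-c}$, so $(V,F_K)$ is connected w.h.p. ∎

**Lemma 4.** *W.h.p. SampleMDST returns a spanning tree of degree at most $(1+\varepsilon)b$.*

*Proof.* For the analysis, stop the process if $\Delta(F)>2b$, if a call violates Lemma 2, or if the bound of Lemma 3 fails. Let $\Phi_t=\sum_vp_v$ after $t$ iterations.

We first find a light tree of degree at most $3b$. Give weight $w'=0$ to the edges of $F_t$, and weight $w'(uv)=\max\{p_u,p_v\}$ to those of $T^*\setminus F_t$. Let $B'$ be a minimum spanning tree of $F_t\cup T^*$ under $w'$. Its degree is at most $3b$.

For $\theta\ge0$, let $S_\theta=\{v:p_v>\theta\}$. By Kruskal's algorithm, $B'$ has exactly $\kappa_t(S_\theta)$ edges with $w'>\theta$. Therefore
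$$w'(B')=\int_0^\infty\kappa_t(S_\theta)\,d\theta\le d_t\Phi_t .$$
Root $B'$. On each edge, $w$ exceeds $w'$ by at most the price of the child, so $w(B')\le(d_t+1)\Phi_t$. Lemma 2, with $w_{\max}=2\max_vp_v$, now gives $w(A)\le(1+\gamma)(d_t+3)\Phi_t$.

If $v$ has $m\le6qb$ edges in $A\setminus F$, sampling multiplies its price in expectation by $(1+\delta\lambda)^m\le1+(1+\gamma)\delta\lambda m$. Here we used $\delta\lambda m\le\gamma$. Summing over $v$,
$$\mathbb E[\Phi_{t+1}\mid\text{past}]\le\Phi_t\exp\big((1+\gamma)^2\lambda\delta(d_t+3)\big).$$
Because $b\ge b_0$,
$$\sum_{t<K}\delta(d_t+3)\le(1+\gamma)b+\delta K(\mu+3)\le(1+2\gamma)b .$$
By Markov's inequality, the final potential is w.h.p. at most $n^c\exp\big(\lambda(1+\gamma)^2(1+2\gamma)b\big)$. We have $c\ln n=\lambda\gamma b$ and $\ln(1+\lambda)\ge\lambda/(1+\gamma)$. So each node's load, plus its number of ties from all $K+1$ calls, is at most
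$$(1+\gamma)\big((1+\gamma)^2(1+2\gamma)+\gamma\big)b+\gamma b\le(1+\varepsilon)b\le2b .$$
Thus w.h.p. the process is never stopped, and $F_K$ is connected. In Step 3 we have $w(B)=0$, so $w(A)<1$ and $A\subseteq F_K$. The output therefore satisfies the displayed bound. ∎

**Knowledge of $d$.** Let $\varepsilon'=\varepsilon/3$. Large guesses are cheaper, so we search downward. Start with $b=n-1$ and replace $b$ by $\lfloor b/(1+\varepsilon')\rfloor$ after each successful run. Each run uses accuracy $\varepsilon'$, is cut off at its time bound, and has its output checked.

Degrees are checked locally. A tie-free run outputs a forest, so it suffices to count its edges. A run with ties outputs parent pointers and labels that decrease along them (Lemma 6), which are also checked locally.

Stop at the first failure, or at $b=0$, and return the last tree found. W.h.p. the stopping value is less than $d$. The last successful guess is then less than $(1+\varepsilon')d$, so its tree has degree at most $(1+\varepsilon)d+2$. Success with $b$ implies $d\le2b+2$, so all $O(\varepsilon^{-1}\log n)$ guesses that are run are $\Omega(d)$. This proves Theorem 1, given Lemma 2 and Theorem 10.

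### 2.3 Clustering Primitives

We maintain a partition of $V$ through $q\ge2$ merge steps, starting from singletons. As with low-congestion shortcuts [14], a part may communicate over edges outside itself. Here a merge step may also split and regroup parts.

#### 2.3.1 Parameters and Invariants

Set
$$j=\Big\lceil14\sqrt{qn/(aD)}\Big\rceil,\qquad \tau=jD,\qquad \chi=31q^2j .$$
Each part $P$ has a rooted tree $H_P\subseteq G$ that contains all nodes of $P$. Its root, the *leader*, need not belong to $P$. After $i$ steps, the following invariants hold.

- **(I1)** Every edge of $H_P$ outside $T_0$ has both endpoints in $P$.
- **(I2)** Each $H_P$ has depth at most $30i\tau$, and each edge lies in at most $i(\chi+2)$ of these trees.
- **(I3)** Each part lies in one component of the graph formed by all merge edges and ties so far.

By (I2) and scheduling, all parts can broadcast a message or compute a minimum in $\tilde O(q^3\tau)$ rounds.

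The input to a merge step divides the parts into *heads* and *tails*, and gives each tail one *merge edge* to a head. A head together with its tails, if any, is a *star*. We identify a star with the union of its parts.

Some parts are called *plain*. The initial singletons are plain. A star that consists only of plain parts and has at most $\tau$ nodes will become a plain part. All other parts are non-plain. The tree of a plain part $P$ will have node set exactly $P$.

#### 2.3.2 The Merge Primitive

For a star $S$, let $H_S$ be the union of its parts' trees and its merge edges. Using $H_S$ directly could triple the depth. The following procedure makes the increase additive.

> **Merge**
>
> 1. **Stops.** In each $H_S$, build a BFS tree from the head's leader. The *trunk* of a non-plain tail is the path in this tree from the root to the tail's leader. Divide the levels into windows of $2D+2$ consecutive levels. On each trunk and in each window, the first node that belongs to $S$, if any, is a *stop*.
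> 2. **Hubs.** Let $\nu(x)$ be the number of stops in the subtree of $x$ in $T_0$. Call $x$ a *hub* if it is the root of $T_0$ or if $\sum_{y\text{ child of }x}\min\{\nu(y),j\}>aj$. The components of $T_0$ minus the hubs are *bushes*. A bush with more than $\chi$ stops is *crowded*, and so are its stops.
> 3. **Shortcuts.** For each uncrowded stop of $S$, add to $H_S$ the path in $T_0$ to its nearest hub ancestor. This path is empty if the stop is a hub.
> 4. **Ties.** Mark each crowded stop independently with probability $\min\{1,(c\ln n)/j\}$. The edges of $T_0$ from a marked stop to the top of its bush become ties.
> 5. **Cells.** The *sources* of $S$ are its marked stops and the head's leader. A multi-source BFS divides the enlarged $H_S$ into disjoint trees, one per source. The *cell* of a source consists of the nodes of $S$ in its tree. A head's leader that is also a marked stop of $S$ counts only as a marked stop.
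> 6. **New parts.** The cell of a head's leader, if nonempty, becomes a part and keeps its tree. For each crowded bush with a marked stop, the cells of its marked stops together become one part. Its tree is a BFS tree, rooted at the top of the bush, of the union of their trees and the bush's ties.

A star of plain parts has no stops, so it becomes a single part whose tree uses only its own nodes.

**Lemma 5.** *W.h.p. Merge preserves (I1)–(I3), adds $O(a\log n)$ ties at each node, and takes $\tilde O(q^3\tau)$ rounds. A step with $r$ merge edges reduces the number of parts by at least $(1-1/q)r$.*

*Proof.* Assume the lemma for earlier steps. Let $L\le30q\tau$ be the current depth bound, and let $r'\le r$ be the number of non-plain tails.

*Stops are closely spaced.* A simple path in $T_0$ has at most $2D$ edges. A trunk that traverses a full window therefore uses an edge outside $T_0$ in that window. By (I1), the endpoints of that edge belong to $S$, so the window has a stop on this trunk. Hence the stops cut each trunk into segments of length at most $4D+3\le7D$.

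*There are few stops.* A trunk has length at most $2L+1$, so it has at most $L/D+2\le31qj$ stops. The total number of stops is thus $M\le31qjr'$, and at most $M/\chi\le r'/q$ bushes are crowded. There is at most one new part per star and one per crowded bush. This proves the claimed decrease in the number of parts.

Next we count non-plain parts. The stars that contain a non-plain part are no more numerous than the old non-plain parts. Crowded bushes add at most a $1/q$ fraction of that number. Every other new non-plain part consists of more than $\tau$ nodes that were in plain parts. A node never returns to a plain part, so at most $n/\tau$ parts arise in this last way over all steps. Therefore
$$r'\le(1+1/q)^q\,\frac n\tau\le\frac{3n}{\tau},\qquad M\le\frac{93qn}{D}.$$

*There are few hubs.* For each node $x$, the quantity
$$\mathbf 1[x\text{ is a stop}]+\sum_{y\text{ child of }x}\min\{\nu(y),j\}-\min\{\nu(x),j\}$$
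is nonnegative. These quantities telescope to a sum of at most $M$. At a hub other than the root, the quantity exceeds $(a-1)j\ge aj/2$. The number of hubs is consequently at most
$$1+\frac{2M}{aj}\le1+\frac{186qn}{aDj}\le2j .$$

*Depth.* W.h.p. every trunk with at least $j$ crowded stops has a marked stop among the $j$ crowded stops nearest the tail's leader. Walk from that leader toward the root until the first source on the trunk that is a marked stop or the root itself. This walk passes at most $j-1$ crowded stops before its end.

Shorten the walk as follows. At an uncrowded stop, jump through its hub to the last uncrowded stop of the walk that uses the same hub, and continue from there. Each jump has length at most $2D$, and each hub is used at most once. The resulting walk has length at most
$$7Dj+2j(2D+7D)=25\tau .$$

It follows that every node in the tree of a non-plain tail is within distance $L+25\tau$ of a source. Nodes in the head's tree are within $L$ of a source, and nodes of plain tails are within $L+\tau$. The shortcut paths add at most $D$ to these bounds, and the ties add at most another $D$. All new trees therefore have depth at most $L+30\tau$.

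*Congestion.* Each edge of an enlarged $H_S$ is passed to at most one cell tree. An edge is used by at most $\chi$ shortcuts, since these all start in one uncrowded bush. It is also used at most once as a merge edge and once as a tie. This proves (I2).

*The other invariants.* An edge of a cell tree that lies outside $T_0$ has both endpoints in $S$, and hence in that cell. Ties lie in $T_0$. This gives (I1). For (I3), all nodes of a star are connected by merge edges and earlier ties. Each marked stop belongs to its star, and the new ties connect all marked stops of a bush.

*Degrees.* Hubs receive no ties. A non-hub receives at most one tie toward its parent, and one for each child whose subtree contains a mark. These events are independent for different children. Their expected number is at most
$$\sum_y\min\Big\{1,\frac{\nu(y)\,c\ln n}{j}\Big\}\le ca\ln n .$$
A Chernoff bound gives $O(a\log n)$ w.h.p.

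*Time.* Work inside stars and parts consists of a constant number of BFS computations, broadcasts and convergecasts. Each takes $O(q\tau)$ rounds and sends $O(1)$ messages per edge of its subgraph, so scheduling applies. New parts are named by the identifier of their star or bush until they have computed their smallest member identifier. Steps 2 and 4 take $O(D)$ rounds on $T_0$. Step 3 takes $O(D+\chi)$ rounds by pipelining star identifiers upward. ∎

#### 2.3.3 The Extract Primitive

Merge edges and ties may form cycles. A general spanning tree algorithm would be too slow to remove them, so we use the stored sequence of partitions.

**Lemma 6.** *Suppose one part remains after $q$ steps, and let $Y$ be the set of all merge edges and ties. A rooted spanning tree in $Y$, with labels that decrease toward the root, can be found w.h.p. in $\mathrm{poly}(q)\cdot\tilde O(\tau)$ rounds.*

*Proof.* Call the parts after step $i$ the *$i$-parts*. Fix a root $v_0$, and put $\Lambda_0=1$ and $\Lambda_{i+1}=6\Lambda_i+2D+5$. A labeling $\varphi:V\to\mathbb Z_{\ge0}$ is *$i$-valid* if every $v\ne v_0$ has a witness $u$ of one of two kinds:

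- a $Y$-neighbor $u$ with $\varphi(u)<\varphi(v)$;
- a node $u$ in the same $i$-part with $\varphi(u)+\Lambda_i\le\varphi(v)$.

Setting $\varphi(v_0)=0$ and all other labels to $\Lambda_q$ gives a $q$-valid labeling. In a $0$-valid labeling every witness is of the first kind, so the witnesses define the desired tree.

To turn an $(i+1)$-valid labeling into an $i$-valid one, repeat the following six times. First, each node lowers its label to $\Lambda_i$ plus the minimum label in its $i$-part, if this is smaller. Then the nodes run $2D$ rounds of Bellman–Ford with unit lengths on $Y$.

A node whose label drops has a witness from its last drop, because the witness's label can only decrease afterward. A node whose label does not drop keeps any witness of the first kind.

It remains to consider a node $v$ whose witness $u$ lies in the same $(i+1)$-part. Two nodes of a star are joined by at most three jumps within $i$-parts and two merge edges. Two marked stops of a bush are joined by at most $2D$ ties. So $u$ and $v$ are joined by a route with at most six jumps and total length at most $6\Lambda_i+2D+4<\Lambda_{i+1}$. The six repetitions follow this route, and the label of $v$ drops.

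Labels have $O(q+\log n)$ bits, which gives the time bound. ∎

### 2.4 The Connect Subroutine

Connect uses the component matchings of [8], admitting edges in order of increasing weight. An *assignment* chooses, for some of the parts, one allowed edge from the part to a node outside it. No node may be the target of more than $h$ chosen edges.

A maximal assignment has at least half the size of any other assignment. Indeed, each edge of the other assignment can be charged to an assigned part or to a full target.

**Finding a maximal assignment.** We use the proposal method of Anderson et al. [1]. Each unassigned part proposes along a uniformly random *available* edge, meaning an allowed edge whose target is not full. It finds this edge by a minimum computation on random priorities. Each node accepts as many proposals as it has room for.

Fix the proposals of all parts except $P$. Let $\pi$ be the fraction of $P$'s available edges whose targets are filled by those proposals. With probability at least $1-\pi$, the part $P$ is assigned. Otherwise at most a $1-\pi$ fraction of its edges stays available. The expected remaining fraction is at most $\pi(1-\pi)\le1/4$, so $O(\log n)$ repetitions suffice w.h.p.

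> **Connect$(h,\gamma,w)$**
>
> Let $\gamma'=\gamma/7$ and $\theta_i=(1+\gamma')^i\gamma w_{\max}/(2n)$. For each stage $i=0,1,\dots$, up to the first with $\theta_i\ge w_{\max}$, repeat the following step $\lceil(c\ln n)/\gamma'\rceil$ times:
>
> 1. Find a maximal assignment, allowing the edges of weight at most $\theta_i$.
> 2. Color each part red or blue by a fair coin. A red part assigned to a node of a blue part becomes a tail, and its chosen edge is its merge edge. All other parts are heads.
> 3. Run Merge.
>
> Return the merge edges $A$, the ties $C$, and the tree given by Lemma 6.

*Proof of Lemma 2.* Let $q$ be the total number of steps, so that $2/\gamma'\le q=O(\gamma^{-2}\log^2n)$. Let $m_i$ be the number of edges of $B$ heavier than $\theta_i$.

Consider a step of stage $i$ with $N$ parts. The tree $B$ contains a spanning tree on the parts. Root it, and assign each non-root part its parent edge if that edge is allowed. This is an assignment of size at least $N-1-m_i$. By maximality, the coin flips and Lemma 5, the expected decrease of $N$ is at least $(N-1-m_i)/16$.

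While $N-1>(1+\gamma')m_i$, this is at least $\gamma'(N-1)/32$. Since $N$ never increases, w.h.p. stage $i$ ends with $N-1\le(1+\gamma')m_i$. In particular, the last stage ends with one part.

By Lemma 5, at most $2n$ merge edges are chosen in total. At most $(1+\gamma')m_i/(1-1/q)\le(1+\gamma')^2m_i$ are chosen after stage $i$. Hence
$$w(A)\le2n\theta_0+(1+\gamma')^2\sum_i(\theta_{i+1}-\theta_i)m_i\le\gamma w_{\max}+(1+\gamma')^3w(B),$$
and $(1+\gamma')^3\le1+\gamma$. Each step adds at most $h+1$ merge edges at a node. The bounds on ties and time follow from Lemmas 5 and 6, since $\tau=O(D+\sqrt{qnD/a})$.

In the tie-free version, each star simply becomes a part. The merge edges then form a forest whose components are the parts. The $O(D+\sqrt n)$-round component primitives of [8, Section 2.3] apply, and the rest of the analysis is unchanged. ∎

## 3 Additive Approximation

We now show how to find a tree of degree at most $b+2$, given $b\ge d$. This section uses the tie-free version of Connect, and the fact that a minimum spanning tree (MST) can be found in $\tilde O(D+\sqrt n)$ rounds using only comparisons of weights (see, e.g., [14]).

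**Overview.** We maintain a connected spanning subgraph $H$ and call a node *heavy* if its degree in $H$ is at least $b+3$. We say that $H$ is *$\beta$-good* if some distribution on its spanning trees gives every heavy node expected degree at most $\beta$.

We repeatedly remove edges, keeping $H$ good, until no node is heavy. The counting step is that of iterative relaxation [3, 21], which normally requires an exact extreme point of a linear program. In its place we use an approximate optimum for random costs, in the spirit of the isolation lemma [18].

### 3.1 A Sparse Starting Graph

We need the standard multiplicative weights method [2, 20] in the following form.

**Lemma 7.** *Let $g_1,\dots,g_m$ be functions on spanning trees, and let $0<\xi\le1\le\rho$. Suppose that for every positive vector $y$, an oracle returns a tree $T$ with $\sum_iy_ig_i(T)\le0$ and all $|g_i(T)|\le\rho$. Then $K=\lceil4\rho^2\xi^{-2}\ln(2m)\rceil$ calls yield a list of trees on which each $g_i$ has average at most $\xi$.*

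*Proof.* Let $\alpha=\xi/(2\rho^2)$. In call $t$, use $y_i=\exp\big(\alpha\sum_{s<t}g_i(T_s)\big)$. Each call multiplies $\sum_iy_i$ by at most $1+\alpha^2\rho^2$. Each average is therefore at most $\alpha\rho^2+(\ln m)/(\alpha K)\le\xi$. ∎

As in [6], we begin by passing to the support of a fractional solution.

**Lemma 8.** *A $(b+\frac14)$-good subgraph of maximum degree $\rho=\mathrm{poly}(b,\log n)$ can be found w.h.p. in $\tilde O(D+\sqrt n)\cdot\mathrm{poly}(b)$ rounds.*

*Proof.* Apply Lemma 7 with $g_v(T)=\deg_T(v)-b-\frac18$ and $\xi=\frac18$. The oracle is tie-free Connect with $h=b$, weights $w(uv)=y_u+y_v$, and $\gamma=1/(8(b+2))$. Its tree has degree at most $2qb$ and weight at most
$$\big((1+\gamma)b+2\gamma\big)\sum_vy_v=\Big(b+\frac18\Big)\sum_vy_v .$$
Take the union of the resulting trees. ∎

### 3.2 Parallel Pruning

**Lemma 9.** *Let $H$ be $\beta$-good, with maximum degree at most $\rho$ and $N\ge1$ heavy nodes. Let $0<\eta\le1$ satisfy $\beta+3\eta\le b+\frac12$. A $(\beta+3\eta)$-good subgraph $H'\subseteq H$ with at most $0.9N$ heavy nodes can be found w.h.p. in $\tilde O(D+\sqrt n)\cdot\mathrm{poly}(\rho/\eta)$ rounds.*

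*Proof.* Let $W$ be the set of heavy nodes and $E_W$ the set of their incident edges, so $|E_W|\le\rho N$. Replace the edges of $H-W$ by a spanning forest $F_0$ of $H-W$. For any old spanning tree $T$, the graph $F_0\cup(T\cap E_W)$ is connected. It therefore contains a spanning tree that includes $F_0$ and has no larger degrees on $W$. From now on we consider only trees that contain $F_0$.

*A program with random costs.* Let $1/\zeta=\lceil500\rho^3/\eta\rceil^{10}$. Give each $e\in E_W$ an independent uniform cost $f_e\in\{\zeta,2\zeta,\dots,1\}$, and give the edges of $F_0$ cost zero. Let $\mathrm{opt}$ be the minimum expected cost of a distribution on trees with $\mathbb E[\deg_T(v)]\le\beta+\eta$ for all $v\in W$.

By linear programming duality, there are prices $p_v\ge0$, zero outside $W$, such that
$$\mathrm{opt}=\min_T\Big(f(T)+\sum_{v\in W}p_v\big(\deg_T(v)-\beta-\eta\big)\Big).\tag{1}$$
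Averaging over the distribution that witnesses $\beta$-goodness gives $0\le\rho N-\eta\sum_vp_v$. Thus $\sum_vp_v\le\rho N/\eta$.

Put $\hat f_{uv}=f_{uv}+p_u+p_v$, and let $T^\circ$ be an MST of $H$ under $\hat f$. It contains $F_0$ and attains (1). The *slack* of an edge $e\notin T^\circ$ is $\hat f_e$ minus the largest $\hat f$-value on the path in $T^\circ$ between its endpoints. Call $e$ *close* if its slack is at most $\zeta$, and *far* otherwise. The prices and $T^\circ$ are used only in the analysis.

*With probability at least $3/4$, at most $1.1N$ edges are close.* Suppose $J\subseteq E_W$ consists of $t=\lfloor1.1N\rfloor+1$ close edges. Then $T^\circ$ is also an MST of $H-J$. For $e\in J$, the path maximum in the definition of slack is therefore the bottleneck distance between the endpoints of $e$ in $H-J$. (The bottleneck distance is the minimum, over paths, of the largest weight on the path.)

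Round the prices down to multiples of $\zeta$. Every edge weight and every bottleneck distance falls by less than $2\zeta$. So, under the rounded prices, the weight of each $e\in J$ minus this bottleneck distance lies in $(-2\zeta,3\zeta)$.

Now fix $J$ and a rounded price vector in advance. The bottleneck distances depend only on costs outside $J$, so the event just described has probability at most $(5\zeta)^t$. There are at most $\binom{\rho N}{t}\le(3\rho)^t$ choices of $J$. The bound on $\sum_vp_v$ leaves at most $(6\rho/(\eta\zeta))^N$ rounded price vectors. A union bound gives failure probability at most
$$\Big(\frac{6\rho}{\eta\zeta}\Big)^N(15\rho\zeta)^{1.1N}=\Big(\frac{6\rho}{\eta}(15\rho)^{1.1}\zeta^{0.1}\Big)^N\le\frac14 .$$

*Solving the program approximately.* Let $Q=\lceil c\rho^2\eta^{-2}\ln n\rceil$ and $1/\xi=\lceil600Q\rho/(\eta\zeta)\rceil$. For each multiple $z$ of $\xi N$ in $[0,\rho N]$, run the procedure of Lemma 7 on the functions
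$$g_v(T)=\deg_T(v)-\beta-\eta\quad(v\in W),\qquad g_0(T)=\frac{f(T)-z}{N}.$$
Minimizing a positive combination of these functions is an MST computation, and its result contains $F_0$. If $z\ge\mathrm{opt}$, the minimum is nonpositive. Keep the smallest $z$ for which all averages are at most $\xi$.

A uniformly random tree $T$ from the resulting list has $\mathbb E[f(T)]\le\mathrm{opt}+2\xi N$. Its expected degrees on $W$ are at most $\beta+\eta+\xi$. By (1),
$$\mathbb E\big[\hat f(T)-\hat f(T^\circ)\big]\le2\xi N+\xi\sum_vp_v\le\frac{3\xi\rho N}{\eta}.\tag{2}$$

*Sampling.* Draw $Q$ trees independently from the list, and let $H'$ be their union. By Hoeffding's inequality, w.h.p. every $v\in W$ has average degree at most $\beta+3\eta$ in these trees. All heavy nodes of $H'$ lie in $W$, so $H'$ is $(\beta+3\eta)$-good.

For any spanning tree $T$, the basis exchange theorem [5] gives a bijection from $T\setminus T^\circ$ to $T^\circ\setminus T$ that maps each edge to an edge of its path in $T^\circ$. The total slack of $T\setminus T^\circ$ is therefore at most $\hat f(T)-\hat f(T^\circ)$. By (2), the expected number of far edges in $H'$ is at most $3Q\xi\rho N/(\eta\zeta)\le N/200$. With probability at least $3/4$, there are at most $N/50$.

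*Counting.* All of these events hold together with probability at least $1/3$. In that case, let $x_e$ be the fraction of the sampled trees that contain $e$. Then
$$\sum_{e\in H'}(1-x_e)=|H'|-(n-1)\le|H'\setminus T^\circ|\le1.12N .$$
At a heavy node of $H'$, the incident terms sum to at least $(b+3)-(b+\frac12)=\frac52$. Each edge has two endpoints, so $H'$ has at most $2\cdot1.12N/2.5<0.9N$ heavy nodes.

The nodes can check the average degrees and count the heavy nodes. Hence $O(\log n)$ independent attempts suffice w.h.p. ∎

### 3.3 Repeated Pruning

**Theorem 10.** *Given $b\ge d$, a spanning tree of degree at most $b+2$ can be computed w.h.p. in $\tilde O(D+\sqrt n)\cdot\mathrm{poly}(b)$ CONGEST rounds.*

*Proof.* Start from Lemma 8 and apply Lemma 9 until no node is heavy. This takes at most $I=\lceil\log_{10/9}n\rceil+1$ applications. With $\eta=1/(12I)$, the parameter $\beta$ never exceeds $b+\frac12$. Return any spanning tree of the final subgraph. ∎

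Trying $b=1,2,\dots$ until a run succeeds gives degree $d+2$ without knowledge of $d$.

## 4 Matching Lower Bound

Our graphs consist of long paths joined by a narrow backbone, and we follow information across a moving cut. Both devices come from lower bounds for MST [7, 11, 19]. In our setting the algorithm may use backbone edges in its tree, but the degree bound allows this for only a small fraction of the paths.

**Theorem 11.** *There is a constant $c_0>0$ with the following property. Let $3\le d\le k$, $d\le c_0n$, and $(\log n)/c_0\le D\le c_0n$, and put $s=k-d+2$. Suppose a CONGEST algorithm finds, with probability at least $3/4$, a spanning tree of degree at most $k$ in every $n$-node graph of diameter at most $D$ and optimum $d$. Then it requires*
$$\Omega\Big(D+\min\Big\{\frac{\sqrt n}{\log n},\ \sqrt{\frac{nD}{s}},\ \frac{nD}{d}\Big\}\Big)$$
*rounds, even if the nodes know all parameters and share randomness. In broadcast-CONGEST, $\Omega(\min\{\sqrt{n/\log n},\,n/s\})$ rounds are required even at diameter two.*

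For $k\le n$ we have $s\le k$ and $nD/d\ge\sqrt{nD/k}$, so the first bound is $\tilde\Omega(R(k))$. If $k\ge(1+\varepsilon)d+2$, Theorem 1 with $b=\lfloor(k-2)/(1+\varepsilon)\rfloor$ matches it.

### 4.1 Construction

Fix integers $\ell$ and $\Gamma$. The graph has three ingredients.

**Gadgets.** Each of $\Gamma$ gadgets consists of two paths, whose nodes have *positions* $0,\dots,2\ell+1$. Gadget $i$ has an input $(x_i,y_i)\in\{(1,0),(0,1),(1,1)\}$. Its two nodes at position $0$ are adjacent if $x_i=1$. Its two nodes at position $2\ell+1$ are adjacent if $y_i=1$. Thus the gadget is a cycle on input $(1,1)$, and a path otherwise.

**Backbone.** Let $g=\lfloor D/4\rfloor$ and $m=\lfloor(2\ell+1)/g\rfloor$. For $0\le h\le m$, the backbone node $z_h$ has position $hg$ and is adjacent to all gadget nodes at that position. For each $r\ge0$, we join $z_h$ to $z_{h+2^r}$ whenever $2^r$ divides $h$ and $h+2^r\le m$. Each $z_h$ has $d-2$ pendant leaves at its own position, and $z_m$ has one more.

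**Chain.** A path $u_1,u_2,\dots$ of at least $\Gamma$ nodes lies at position $0$. All its nodes are adjacent to $z_0$. For $i\le\Gamma$, the node $u_i$ is also adjacent to one position-$0$ node of gadget $i$. We lengthen the chain to make the number of nodes exactly $n$.

The diameter is at most $2g+O(\log n)\le D$. Every spanning tree has degree at least $d$ at $z_m$. Degree $d$ is attained by taking the pendant edges, the path $z_m,\dots,z_0,u_1,u_2,\dots$, the edges from the chain to the gadgets, and a spanning path of each gadget. So the optimum is exactly $d$.

### 4.2 Analysis

*Proof of Theorem 11.* Suppose the algorithm takes at most $\ell$ rounds. Set
$$\Gamma=\big\lceil c\,\big(s(m+1)+\ell\log^2n\big)\big\rceil .$$
Choose the gadget inputs independently and uniformly. By averaging, we may fix the algorithm's coins so that it succeeds on at least $3/4$ of the inputs.

*What each side knows.* Let $U_t$ be the set of nodes at positions at most $2\ell-t$. The initial states of $U_0$ do not depend on $y$. Only backbone edges can join $U_t$ to a node outside $U_{t-1}$, and there are $O(\log n)$ such edges. By induction on $t$, the outputs at positions at most $\ell$ are determined by $x$ and a string $\sigma$ of $O(\ell\log^2n)$ bits that lists the messages on these edges. Symmetrically, the remaining outputs are determined by $y$ and another such string.

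*What a correct output reveals.* Let $X$ be the set of indices $i$ with $x_i=1$ for which the output omits an edge of gadget $i$ that has an endpoint at position at most $\ell$. Then $X$ is a function of $(x,\sigma)$. Define $Y$ symmetrically, using $y_i=1$ and positions at least $\ell+1$.

A correct output omits an edge of every cyclic gadget. Except with probability $e^{-\Omega(\Gamma)}$, there are at least $\Gamma/4$ cyclic gadgets. In that case $X$ or $Y$ has size at least $\Gamma/8$.

Each backbone node has at most $s$ tree edges besides its pendant edges. So at most $s(m+1)\le\Gamma/100$ gadgets have a tree edge to the backbone. Any other gadget is attached by its chain edge alone, so the tree is connected inside it. If such a gadget is a path, none of its edges is omitted. Hence at most $\Gamma/100$ indices in $X$ have $y_i=0$, and at most $\Gamma/100$ indices in $Y$ have $x_i=0$.

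*A union bound.* Given $x$, the bits $y_i$ with $x_i=1$ are independent and fair. Fix a string $\sigma$ for which $|X(x,\sigma)|\ge\Gamma/8$. By Hoeffding's inequality, the probability that this set has at most $\Gamma/100$ indices with $y_i=0$ is at most $e^{-\Gamma/25}$. Summing over all strings and both sides bounds the success probability by
$$e^{-\Omega(\Gamma)}+2^{O(\ell\log^2n)}e^{-\Gamma/25}<\frac34$$
for large $c$, a contradiction.

For $\ell\ge D$, the construction needs $O(s\ell^2/D+\ell^2\log^2n+d\ell/D)$ nodes. This is at most $n$ when $\ell$ is a small constant times the minimum in the theorem. If that value of $\ell$ is below $D$, the next bound covers it.

*The bound $\Omega(D)$.* Use one gadget with $\ell=\lfloor D/10\rfloor$, a single backbone node with $d-1$ leaves, and no edges between the backbone and the gadget. The diameter is at most $D$ and the optimum is $d$.

Within $\ell$ rounds, nodes at positions at most $\ell$ cannot distinguish input $(1,1)$ from $(1,0)$. On input $(1,1)$ they therefore keep all their gadget edges with probability at least $3/4$. The same holds for the other half, by comparison with $(0,1)$. So the output contains a cycle with probability at least $1/2$.

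*Broadcast.* Use a single backbone node with $d-1$ leaves, and make it adjacent to every other node. Exclude it from the sets $U_t$, and let $\sigma$ be the sequence of its broadcasts, which has $O(\ell\log n)$ bits. The same argument applies with $\Gamma=\lceil c(s+\ell\log n)\rceil$. The graph needs $O(s\ell+\ell^2\log n+d)$ nodes, which gives the stated bound. ∎
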